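# Dynamic importance sampling with vanishing relative error for every stable Jackson network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the probability that the population of a stable open Jackson network reaches $n$ before the network empties. Dupuis, Sezer and Wang gave logarithmically efficient dynamic importance sampling schemes for $p_n$ in tandem networks. Blanchet later obtained bounded relative error at cost $O(n)$ by simulating backwards in time. For every stable Jackson network with $d$ stations, we construct a forward, state-dependent change of measure with relative variance at most $\exp(-cn^{1/(3d+1)})$ at total cost $O(n)$. The construction rests on a uniform expansion of overflow probabilities, which shows that $p_n$ is a polynomial times an exponential, up to exponentially small relative error. For overflow in an arbitrary set of stations, we also give an unbiased estimator with vanishing relative error and polylogarithmic cost.

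## 1. Introduction

### 1.1 Setting

The stations are $[d]=\{1,\dots,d\}$. Station $j$ has external arrival rate $\lambda_j\ge0$ and service rate $\mu_j$. After service at $j$, a customer moves to $l\in\{0\}\cup[d]$ with probability $R_{jl}$, where $0$ denotes the exit. The *routing chain* is the Markov chain with these transition probabilities, absorbed at $0$.

We assume that $0$ is reachable from every station, and that the solution of $\nu_l=\lambda_l+\sum_j\nu_jR_{jl}$ satisfies $0<\nu_j<\mu_j$ for all $j$. Put
$$\lambda=\sum_j\lambda_j,\qquad \rho_j=\nu_j/\mu_j,\qquad \rho=\max_j\rho_j,\qquad \beta=\#\{j:\rho_j=\rho\}.$$

As in [1], normalize so that $\lambda+\sum_j\mu_j=1$. Let $X_t\in\mathbb Z_+^d$ be the uniformized queue-length chain, with kernel $P$. A service at an empty station leaves the state unchanged. With $|x|=\sum_jx_j$, define
$$\tau_0=\inf\{t\ge1:X_t=0\},\qquad \tau_n=\inf\{t\ge0:|X_t|=n\},\qquad p_n=\mathbb P_0(\tau_n<\tau_0).$$
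A dynamic importance sampling scheme runs a Markov kernel $Q$ from $0$ until time $\tau_0\wedge\tau_n$ and returns
$$\hat p_n=1_{\{\tau_n<\tau_0\}}\prod_{t<\tau_n}\frac{P(X_t,X_{t+1})}{Q(X_t,X_{t+1})}.$$

The network is fixed throughout. Constants $C,c>0$ and $\kappa\in(0,1)$ depend on it and may change from line to line. An arithmetic operation, a comparison, or a draw of a uniform or geometric variable costs one unit. We write $x\wedge K$ for the coordinatewise minimum.

### 1.2 Previous results

- Dupuis, Sezer and Wang [1, Theorems 3.8, 4.2, 5.3] obtained $E\hat p_n^2=p_n^2e^{o(n)}$ for tandem networks and for a two-node network with feedback. Sezer [2] extended this to trees, and Dupuis and Wang [3] to general Jackson networks.
- Blanchet, Glynn and Leder [4] showed that, for tandem networks, the scheme of [1] reaches a fixed relative accuracy in $O(n^{2(d-\beta)+1})$ operations. Blanchet, Leder and Shi [5] proved the bound $O(n^{2\beta+1})$ for splitting.
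- The strongest result I know is Blanchet's [6]. Using the time-reversed network, it achieves bounded relative error and exact conditional sampling in $O(n)$ operations, for overflow in any set of stations. It also gives $p_n\asymp n^{\beta-1}\rho^n$.
- Sharper asymptotics are known in special situations. McDonald [7] treats overload of one queue, under conditions on a twisted network. Sezer [8] obtains exponentially small relative error for tandem networks started from states of size proportional to $n$.

### 1.3 New results

**Theorem 1 (vanishing relative error).** For every network as above there are $c,C>0$ with the following property. For all $n\ge2$ and all integers $K\ge C\log n$, the kernel $Q$ constructed in Section 5 satisfies:

1. The estimator is unbiased, and $0\le\hat p_n\le(1+e^{-cK})p_n$ almost surely. In particular,
$$\operatorname{Var}\hat p_n\le e^{-cK}p_n^2 .$$
2. The set-up costs $O(K^{3d+1})$, each step costs $O(1)$, and the expected number of steps is $O(n)$.
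3. A run overflows with probability at least $1-e^{-cK}$. Given that it does, its path has exactly the law $\mathbb P_0(\,\cdot\mid\tau_n<\tau_0)$.

For large $n$, the choice $K=\lceil n^{1/(3d+1)}\rceil$ gives
$$E\hat p_n^2\le p_n^2\big(1+\exp(-cn^{1/(3d+1)})\big)$$
at expected cost $O(n)$, including the set-up. The corresponding factor is $e^{o(n)}$ in [1] and $O(1)$ in [6]. Relative accuracy $\varepsilon$ costs $O(n+\log^{3d+1}(n/\varepsilon))$, whereas averaging the estimator of [6] gives the bound $O(n/\varepsilon^2)$.

The main work is to prove the following structure theorem.

**Theorem 2 (uniform expansion).** There are bounded functions $\phi_0,\dots,\phi_{\beta-1}$ on $\mathbb Z_+^d$ such that, for all $x\ne0$ and all integers $k,K\ge0$,
$$\Big|\rho^{-k}\,\mathbb P_x(\tau_{|x|+k}<\tau_0)-\sum_{i<\beta}k^i\phi_i(x)\Big|\le C\kappa^k,\qquad |\phi_i(x)-\phi_i(x\wedge K)|\le C\kappa^K .$$
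Moreover, $p_n=\rho^n\big(q(n)+O(\kappa^n)\big)$ for a polynomial $q$ of degree exactly $\beta-1$.

Our sampler therefore solves the problem for buffers of size $O(K)$ and extrapolates polynomially.

The last result concerns a nonempty set $V\subseteq[d]$ of stations. Let $|x|_V=\sum_{j\in V}x_j$, and let $p_n^V$ be the probability, starting from $0$, that $|X|_V$ reaches $n$ before $\tau_0$. Define $\rho_V$ and $\beta_V$ like $\rho$ and $\beta$, using only the stations in $V$.

**Theorem 3 (any set of stations).**

1. $p_n^V=\rho_V^n\big(q_V(n)+O(\kappa^n)\big)$ for a polynomial $q_V$ of degree exactly $\beta_V-1$.
2. For all $n\ge2$ and $K\ge1$, there is an unbiased estimator of $p_n^V$ with variance at most $C\kappa^K(p_n^V)^2$. Its set-up costs $O(K^{d+2}+K^d\log n)$, and each replication has expected cost $O(K)$.

Taking $K=1$ lowers the cost of bounded relative error from $O(n)$ to $O(\log n)$. This estimator uses time reversal and does not produce overflow paths. The forward scheme of Theorem 1 is established only for the total population, which is the problem of [1, Theorem 3.8].

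## 2. Preliminaries

We use the following standard facts about Jackson networks [9]. The chain is irreducible, with stationary law $\pi(x)=\prod_j(1-\rho_j)\rho_j^{x_j}$. Hence
$$\pi_n:=\pi(|x|=n)\asymp n^{\beta-1}\rho^n .$$
For $G\ge0$, the cycle formula reads
$$\mathbb E_0\sum_{t<\tau_0}G(X_t)=\frac1{\pi(0)}\sum_x\pi(x)G(x).\tag{1}$$
The reversed kernel $P^*(y,x)=\pi(x)P(x,y)/\pi(y)$ is that of another network satisfying our assumptions, with the same loads $\rho_j$. We denote its law by $\mathbb P^*$.

Set $s_*=1/\rho$. For complex $s\ne0$ define
$$P_s\phi(x)=s\sum_j\lambda_j\phi(x+e_j)+\sum_{j:x_j>0}\mu_j\Big[\sum_{l\ge1}R_{jl}\phi(x-e_j+e_l)+\frac{R_{j0}}s\phi(x-e_j)\Big]+\sum_{j:x_j=0}\mu_j\phi(x).$$
Write $P_s=sP_++P_\circ+s^{-1}P_-$. Put $\chi=1_{\{x\ne0\}}$ and $L_s=\chi P_s$. For $x\neq0$,
$$L_s^t1(x)=\mathbb E_x\big[s^{|X_t|-|x|};\ \tau_0\ge t\big].\tag{2}$$

**Exponential functions.** For $y\in(0,\infty)^d$ set $y_0=1$, $y^x=\prod_jy_j^{x_j}$, and $\gamma_j(y)=y_j-\sum_{l\ge0}R_{jl}y_l$. The traffic equations give $\sum_j\nu_j\gamma_j(y)=\sum_j\lambda_j(y_j-1)$. Therefore
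$$\frac{\mathbb E_x\,y^{X_1}}{y^x}=1+\sum_j\gamma_j(y)\Big(\nu_j-\frac{\mu_j}{y_j}1_{\{x_j>0\}}\Big).\tag{3}$$
Such functions also underlie the Lyapunov functions of Ignatiouk-Robert and Tibi [10].

**The effect of one extra customer.** Let $\nabla\phi(x,j)=\phi(x+e_j)-\phi(x)$. For functions $\psi$ on $\mathbb Z_+^d\times[d]$ define
$$M_s\psi(x,j)=P_s[\psi(\cdot,j)](x)+\mu_j1_{\{x_j=0\}}\Big[\sum_{l\ge1}R_{jl}\psi(x,l)-\psi(x,j)\Big].$$
Here $j$ is the position of a tagged, lowest-priority customer, who moves only when its station is otherwise empty. The negative term cancels a holding term of $P_s$. So $M_s=sM_++M_\circ+s^{-1}M_-$, where all three operators have nonnegative kernels.

With $b(x,j)=\mu_jR_{j0}1_{\{x_j=0\}}$, we have
$$\nabla P_s\phi=M_s\nabla\phi+(s^{-1}-1)\,b\,\phi.\tag{4}$$
Indeed, every event moves $x$ and $x+e_j$ by the same increment, except a service at $j$ when $x_j=0$. That event contributes
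$$\mu_j\Big[\sum_{l\ge1}R_{jl}\nabla\phi(x,l)+R_{j0}(s^{-1}-1)\phi(x)\Big].$$

**Faces at infinity.** Let $\Omega=(\mathbb Z_+\cup\{\infty\})^d$, with $\infty\pm1=\infty$. This is a countable compact space. The formulas for $P_s$, $L_s$ and $M_s$ make sense on it and preserve continuity. For $S\subseteq[d]$, let
$$\Omega_S=\{x\in\Omega: x_j=\infty\iff j\in S\}.$$
No transition passes from one face $\Omega_S$ to another.

## 3. A contraction estimate at the critical tilt

Call a nonempty set $D\subseteq[d]$ *draining* if, from each $j\in D$, the routing chain can reach $0$ through stations of $D$ only. The set $[d]$ is draining. Let $M_D$ be the restriction of the kernel $M_{s_*}$ to $\mathbb Z_+^d\times D$.

**Lemma 4.**

(a) For each $s\in(1,s_*)$ there are $C$ and $\kappa<1$, depending on $s$, such that $\|L_s^t1\|_\infty\le C\kappa^t$.

(b) Let $D$ be draining. Suppose that $z\in(1,s_*]^d$ and $\zeta>1$ satisfy
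$$z_j\ge R_{j0}\zeta+\sum_{l\ge1}R_{jl}z_l\quad(j\in[d]),\qquad z_j<s_*\quad(j\in D).\tag{5}$$
Then $w(x)=\prod_j(z_j/s_*)^{x_j}$ satisfies $M_D^tw\le C\kappa^tw$, with constants depending on $z$.

*Proof.* In case (a), put $D=[d]$ and $z_j=\zeta=s$, so that (5) holds, and let $T=L_s$. In case (b), let $T\psi=w^{-1}M_D(w\psi)$.

The transition weights of $T$ depend on $x$ only through its set of zero coordinates. So $T$ extends to a positive operator on $C(\Omega)$ in case (a), and on $C(\Omega\times D)$ in case (b). It suffices to show that its spectral radius $\varrho$ is less than $1$.

Suppose $\varrho\ge1$. We use Krein's theorem [11]: a positive operator on the continuous functions on a compact space has a left eigenmeasure $m\ge0$ of mass one whose eigenvalue is the spectral radius. Transitions preserve faces, so after restricting $m$ we may assume that it is carried by one face $\Omega_S$ (times $D$ in case (b)).

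Let $y_j$ be the expected value of $z$ at the first time $t\ge0$ at which the routing chain, started at $j$, lies in $S\cup\{0\}$. Here the exit has value $z_0=1$. Then $y_j=z_j$ for $j\in S$, and $\gamma_j(y)=0$ for $j\notin S$.

By (5), $z$ is superharmonic for the routing chain even when the exit is given the value $\zeta$. Optional stopping therefore gives $1\le y_j\le z_j$ for all $j$, and
$$\gamma_j(y)\ge(\zeta-1)\Pr\nolimits_j(\text{the routing chain exits before returning to }S)\qquad(j\in S).\tag{6}$$

The function $\phi(x)=\prod_{j\notin S}(y_j/z_j)^{x_j}$ is bounded and strictly positive on $\Omega_S$. By (3), $T\phi\le\Lambda\phi$ there, where
$$\Lambda=1+\sum_{j\in S}\gamma_j(y)\,(\nu_j-\mu_j/z_j).$$
Each summand is nonpositive, because $z_j\le s_*\le\mu_j/\nu_j$. Thus
$$m(\phi)\le\varrho\,m(\phi)=m(T\phi)\le\Lambda\,m(\phi)\le m(\phi).$$
It follows that $\Lambda=1$, and that $T\phi=\phi$ at every atom of $m$.

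If $S\cap D\neq\emptyset$, take a routing path inside $D$ from a station of $S\cap D$ to the exit. Let $j$ be the last station of $S$ on this path. Then $\gamma_j(y)>0$ by (6), and $z_j<s_*$, so $\Lambda<1$. Hence $S\cap D=\emptyset$, which means that all queues in $D$ are finite.

Since $mT=\varrho m$, every state reachable from an atom by transitions of $T$ is an atom. In case (a) we can reach $x=0$, where $T\phi=0$. This is a contradiction.

In case (b), start at an atom $(x,j)$ and choose a routing path $j=j_1,\dots,j_\ell$ in $D$ with $R_{j_\ell0}>0$. Serve station $j_1$ until it is empty, move the tag to $j_2$, and continue in this way. We reach an atom $(x',j_\ell)$ with $x'_{j_\ell}=0$. There $T\phi\le(1-\mu_{j_\ell}R_{j_\ell0})\phi<\phi$, again a contradiction. ∎

**Lemma 5.** There are $r\in(0,1)$ and a function $\omega>0$ on $\mathbb Z_+^d\times[d]$ such that
$$M_{s_*}\omega\le r\omega,\qquad \omega(x,j)\le C\kappa^{x_j},\qquad b\le\omega,\qquad 1_{\{x=0\}}\le\omega.$$

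*Proof.* For draining $D$ and $j\in D$, let $a_j^D>0$ be the probability that the routing chain started at $j$ exits through stations of $D$ only. Put $a^D_j=0$ for $j\notin D$. Choose $\epsilon\in(0,1)$ smaller than all the positive numbers $a_j^D$, and set
$$\epsilon_D=(s_*-1)\epsilon^{|D|},\qquad z^D_j=s_*-\epsilon_Da_j^D,\qquad w_D(x)=\prod_j(z_j^D/s_*)^{x_j}.$$
For every $j$ we have $a_j^D\le R_{j0}+\sum_{l\ge1}R_{jl}a_l^D$. So $z^D$ satisfies (5) with $\zeta=s_*-\epsilon_D>1$.

Define $W_D=\sum_{t\ge0}M_D^tw_D$ for tags in $D$, and $W_D=0$ for other tags. By Lemma 4(b), there is $C_0\ge1$ such that $w_D\le W_D\le C_0w_D$ for tags in $D$, for all draining $D$.

If $j\in D$, then $M_{s_*}W_D(x,j)=W_D(x,j)-w_D(x)$. If $j\notin D$, then
$$M_{s_*}W_D(x,j)=\mu_j1_{\{x_j=0\}}\sum_{l\in D}R_{jl}W_D(x,l).$$
This vanishes unless $D'=D\cup\{j\}$ is draining. In that case it is at most
$$C_01_{\{x_j=0\}}w_D(x)\le C_0w_{D'}(x),$$
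because $\epsilon_{D'}a_i^{D'}\le\epsilon\,\epsilon_D\le\epsilon_Da_i^D$ for $i\in D$.

Summing over draining sets, put
$$\omega(x,j)=\sum_{D\ni j}(2C_0)^{|D|}W_D(x,j),\qquad U(x,j)=\sum_{D\ni j}(2C_0)^{|D|}w_D(x).$$
Then $U\le\omega\le C_0U$, and
$$M_{s_*}\omega\le\omega-U+\tfrac12U\le\Big(1-\frac1{2C_0}\Big)\omega .$$

For $j\in D$ we have $w_D(x)\le(z_j^D/s_*)^{x_j}$, which gives the exponential bound. If $R_{j0}>0$, then $\{j\}$ is draining and $w_{\{j\}}=1$ on $\{x_j=0\}$, so $b\le\omega$. The term $D=[d]$ gives $\omega>0$ and $\omega(0,j)\ge1$. ∎

## 4. The uniform expansion

### 4.1 A Banach space

Let $\mathcal B$ be the Banach space of complex functions on $\mathbb Z_+^d$ with finite norm
$$\|\phi\|=\|\phi\|_\infty+[\phi],\qquad [\phi]=\sup_{x,j}\frac{|\nabla\phi(x,j)|}{\omega(x,j)}.$$
Summing increments and using Lemma 5 gives
$$|\phi(x)-\phi(x\wedge K)|\le C[\phi]\kappa^K.\tag{7}$$
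So each $\phi\in\mathcal B$ extends continuously to $\Omega$, and the unit ball of $\mathcal B$ is totally bounded in the supremum norm.

Put $\theta(s)=\max(|s|/s_*,\,s_*/|s|)$. Then $|M_s\psi|\le\theta(s)M_{s_*}|\psi|$. Also
$$\nabla(\chi\phi)=\nabla\phi+1_{\{x=0\}}\phi(0).\tag{8}$$
Combining (4), (8) and Lemma 5, we obtain
$$[L_s\phi]\le r\theta(s)[\phi]+C_s\|\phi\|_\infty.\tag{9}$$
Thus every $L_s$ is bounded on $\mathcal B$. So are $\chi P_+$, $\chi P_\circ$ and $\chi P_-$, which are linear combinations of three operators $L_s$.

We use two standard theorems.

- **Hennion's theorem [12].** Let $L$ be bounded both on a Banach space and for a weaker norm $|\cdot|$ in which the unit ball is totally bounded. If $\|L^t\phi\|\le a^t\|\phi\|+C_t|\phi|$ for all $t$ and $\phi$, then the essential spectral radius of $L$ is at most $a$.
- **The analytic Fredholm theorem [13, Section XI.8].** An analytic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse.

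Iterating (9) and applying Hennion's theorem shows that $L_s$ has essential spectral radius less than $1$ on the annulus
$$\mathcal A=\{s: rs_*<|s|<s_*/r\}.$$
Hence $I-L_s$ is Fredholm of index zero there. For real $s$ slightly below $s_*$ it is injective by Lemma 4(a), and therefore invertible. So $(I-L_s)^{-1}$ is meromorphic on $\mathcal A$.

**Lemma 6.** If $|s|=s_*$ and $s\ne s_*$, then $I-L_s$ is invertible on $\mathcal B$.

*Proof.* Since the index is zero, it suffices to prove injectivity. Suppose that $L_s\phi=\phi$ with $\phi\ne0$. This equation extends to $\Omega$ by continuity.

Choose $S$ maximal such that $\phi$ does not vanish identically on $\Omega_S$. For $j\notin S$, $\phi$ vanishes on $\Omega_{S\cup\{j\}}$. Summing increments in direction $j$ gives $|\phi(x)|\le C[\phi]\kappa^{x_j}$ on $\Omega_S$. Thus $|\phi|$ is summable over $\Omega_S$.

We next construct a bounded, strictly positive subinvariant measure on $\Omega_S$, using nonlinear traffic equations as in Goodman and Massey [14]. For $\eta\in\prod_j[s_*\nu_j,\mu_j]$, put
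$$\alpha_j=s_*\lambda_j+\sum_i\eta_iR_{ij}\ \ge\ s_*\nu_j.$$
By Brouwer's theorem we can choose $\eta$ in this box so that $\eta_j=\mu_j$ for $j\in S$, and $\eta_j=\min(\mu_j,\alpha_j)$ for $j\notin S$. Define
$$m(x)=\prod_{j\notin S}(\eta_j/\mu_j)^{x_j}\in(0,1],\qquad F=\sum_i\eta_iR_{i0}.$$
Since $\sum_i\nu_iR_{i0}=\lambda$, we have $F\ge s_*\lambda$.

Adding the weights of the transitions into $x\in\Omega_S$ gives
$$\frac{(mP_{s_*})(x)}{m(x)}=\sum_j\Big[1_{\{x_j>0\}}\frac{\alpha_j\mu_j}{\eta_j}+1_{\{x_j=0\}}\mu_j\Big]+\frac F{s_*}.$$
The $j$th bracket is at most $\mu_j+\alpha_j-\eta_j$, as the three cases show:

- if $j\in S$, it equals $\alpha_j$, and $\eta_j=\mu_j$;
- if $j\notin S$ and $\alpha_j\le\mu_j$, it equals $\mu_j$, and $\eta_j=\alpha_j$;
- if $j\notin S$ and $\alpha_j>\mu_j$, it is at most $\alpha_j$, and $\eta_j=\mu_j$.

Since $\sum_j(\alpha_j-\eta_j)=s_*\lambda-F$ and $\sum_j\mu_j=1-\lambda$, we get
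$$\frac{(mP_{s_*})(x)}{m(x)}\le1+(s_*-1)\Big(\lambda-\frac F{s_*}\Big)\le1 .$$

Now $|\phi|\le P_{s_*}|\phi|$, while $\sum m\,P_{s_*}|\phi|\le\sum m|\phi|<\infty$, the sums being over $\Omega_S$. Therefore $|\phi|=P_{s_*}|\phi|$ on $\Omega_S$. Fix $x\in\Omega_S$ with $\phi(x)\ne0$. Then $\phi$ is nonzero at every state from which $x$ can be reached.

If $S=\emptyset$, this contradicts $\phi(0)=L_s\phi(0)=0$.

If $S\ne\emptyset$, choose a routing path $j_1,\dots,j_\ell$ with $\lambda_{j_1}>0$ and $j_\ell\in S$. It gives a closed loop
$$x\to x+e_{j_1}\to\dots\to x+e_{j_\ell}=x$$
along which $\phi$ is nonzero. At each state of the loop, the triangle inequality applied to $\phi=P_s\phi$ is an equality. So all nonzero terms of $P_s\phi$ have the same argument as $\phi$. The first step of the loop carries the factor $s$, and the other steps carry positive weights. Going around the loop gives $\arg s=0$, a contradiction. ∎

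### 4.2 Overflow probabilities and a Green function

Following the viewpoint of [8], we index by the remaining buffer space $k$. For $x\ne0$, $k\ge1$ and $n=|x|+k$, set
$$h_k(x)=\mathbb P_x(\tau_n<\tau_0),\qquad f_k(x)=\mathbb E_x\sum_{t<\tau_0\wedge\tau_n}\rho^{\,n-|X_t|}.$$
Put $h_k(0)=f_k(0)=0$ for $k\ge1$, and put $h_0\equiv1$, $f_0\equiv0$. Both sequences satisfy
$$v_k=\chi\big(P_+v_{k-1}+P_\circ v_k+P_-v_{k+1}+\iota\rho^k\big),\qquad k\ge1,\tag{10}$$
with $\iota=0$ for $v=h$ and $\iota=1$ for $v=f$.

**Proposition 7.** For $v\in\{h,f\}$ there is a polynomial $\Phi^v(k)$ with coefficients in $\mathcal B$ such that
$$\|\rho^{-k}v_k-\Phi^v(k)\|\le C\kappa^k .$$
Moreover, $\deg\Phi^h\le\beta-1$ and $\deg\Phi^f\le\beta$.

*Proof.* **Step 1: a priori bounds.** Fix $s\in(1,s_*)$ with $r\theta(s)<1$. Since $\rho<1/s$, formula (2) and Lemma 4(a) give
$$0\le s^kv_k(x)\le\sum_{t\ge0}L_s^t1(x)\le C_s.$$

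Let $v^{(t)}$ be the $t$th iterate of (10), starting from $v^{(0)}_k=0$ for $k\ge1$ and keeping $v_0^{(t)}=v_0$. These are the finite-horizon versions of $v$, so they increase to $v$ pointwise. Comparing powers of $s$ in (4), and using (8), we find
$$\nabla v_k^{(t+1)}=M_+\nabla v^{(t)}_{k-1}+M_\circ\nabla v_k^{(t)}+M_-\nabla v^{(t)}_{k+1}+b\,\big(v^{(t)}_{k+1}-v^{(t)}_k\big)+1_{\{x=0\}}O_s(s^{-k}).$$
By Lemma 5, the numbers $c_t=\sup_ks^k[v_k^{(t)}]$ satisfy $c_0=0$ and $c_{t+1}\le r\theta(s)c_t+C_s$. They are therefore bounded. Hence $\|v_k\|\le C_ss^{-k}$ for every $s<s_*$ sufficiently close to $s_*$.

**Step 2: meromorphic continuation.** By Step 1, the series $H(s)=\sum_{k\ge1}s^kv_k$ converges in $\mathcal B$ for $|s|<s_*$. Multiplying (10) by $s^k$ and summing gives
$$(I-L_s)H(s)=\chi\Big(sP_+v_0-P_-v_1+\frac{\iota\rho s}{1-\rho s}\Big).$$
So $H$ continues meromorphically to $|s|<s_*/r$. By Lemma 6, its only possible pole on the circle $|s|=s_*$ is $s_*$. Poles are isolated, so there is $s_1>s_*$ such that $H$ has no other pole in $|s|\le s_1$.

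The $k$th Taylor coefficient of the principal part at $s_*$ is $\rho^k$ times a polynomial in $k$. By Cauchy's estimate, the $k$th coefficient of the remainder has norm $O(s_1^{-k})$. This proves the expansion.

**Step 3: degrees.** Fix $x\ne0$. An excursion from $0$ visits $x$ with some probability $c_x>0$. Let $n=|x|+k$. The strong Markov property and (1) give
$$c_xh_k(x)\le\frac{\pi_n}{\pi(0)}=O(n^{\beta-1}\rho^n),\qquad c_xf_k(x)\le\sum_{i<n}\frac{\pi_i\,\rho^{n-i}}{\pi(0)}=O(n^\beta\rho^n).$$
Letting $k\to\infty$, we see that the coefficients above the stated degrees vanish at $x$. They also vanish at $0$, since $v_k(0)=0$ for $k\ge1$. ∎

**Proof of Theorem 2.** The two uniform estimates follow from Proposition 7 and (7). Since $p_n=\sum_j\lambda_jh_{n-1}(e_j)$, the expansion of $p_n$ follows with $\deg q\le\beta-1$.

By (2) and Lemma 4(a), the expected number of visits to level $|x|$ before $\tau_0$, starting from $x\ne0$, is bounded uniformly in $x$. Applying (1) to the indicator of level $n$ therefore gives $p_n\le\pi_n/\pi(0)\le Cp_n$. This recovers the known estimate
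$$p_n\asymp\pi_n\asymp n^{\beta-1}\rho^n,\tag{11}$$
and shows that $\deg q=\beta-1$. ∎

## 5. The sampler and the proof of Theorem 1

We approximate $h$, and add a small multiple of an approximation of $f$ to make the result superharmonic. The use of such a Lyapunov inequality to control the likelihood ratio is in the spirit of [4]. The construction uses none of the unspecified constants above.

### 5.1 Construction

**Table.** For $v\in\{h,f\}$, compute $u^v_k(x)=\rho^{-k}v_k(x)$ for $0\le k\le K+\beta$ and $x\in\{0,\dots,K\}^d$. These values involve only buffer sizes up to $(d+1)K+\beta$. Each buffer size requires solving linear systems with $O(K^d)$ unknowns. Gaussian elimination therefore costs $O(K^{3d+1})$ in total.

**Extrapolation.** For $k\le K$, put $\tilde u_k^v(x)=u_k^v(x\wedge K)$. For $k\ge K$, put
$$\tilde u_k^v(x)=\sum_{i=0}^{\beta}\binom{k-K}{i}\,\Delta^iu_K^v(x\wedge K),$$
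where $\Delta$ is the forward difference in $k$. Each value costs $O(1)$ operations.

**Residuals.** For $k\ge1$ and $x\ne0$, define
$$\mathrm{res}^v_k=\tilde u_k^v-\rho^{-1}P_+\tilde u^v_{k-1}-P_\circ\tilde u_k^v-\rho P_-\tilde u^v_{k+1}-\iota .$$
Compute the maximum $E_K$ of $|\mathrm{res}_k^v(x)|$ over
$$v\in\{h,f\},\qquad 1\le k\le K+\beta+1,\qquad x\in\{0,\dots,K+1\}^d\setminus\{0\}.$$
This costs $O(K^{d+1})$. Set $\delta=4(2n)^\beta E_K$.

**Kernel.** For $|x|\le n$ and $k=n-|x|$, put
$$g(x)=\rho^k\big(\tilde u_k^h(x)+\delta\,\tilde u_k^f(x)\big),\qquad \bar g=\sum_j\lambda_jg(e_j).$$
Then $g(0)=0$, and $g=1$ on level $n$. Define $Q(0,e_j)=\lambda_jg(e_j)/\bar g$. For $0<|x|<n$, define
$$Q(x,y)=\frac{P(x,y)\,g(y)}{g(x)}\quad(y\ne0),\qquad Q(x,0)=1-\frac{Pg(x)}{g(x)}.$$
A jump to $0$ ends the run with value zero. We show below that $Q$ is a Markov kernel whenever the computed number $\delta$ is at most $1$.

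### 5.2 The residuals are small

Newton's formula reproduces polynomials of degree at most $\beta$. So Proposition 7 gives
$$|\tilde u_k^v(x)-u_k^v(x\wedge K)|\le C\kappa^K\qquad(k\le K+\beta+2).$$
For the same $k$, Proposition 7 and (7) give $|u_k^v(x\wedge K)-u_k^v(x)|\le CK^\beta\kappa^K$. The exact functions $u^v_k$ have zero residual, by (10). After increasing $\kappa$, we obtain
$$E_K\le C\kappa^K,\qquad \delta\le Cn^\beta\kappa^K.\tag{12}$$

The residual $\mathrm{res}^v_k(x)$ depends on $x$ only through $x\wedge(K+1)$. For $k\ge K+1$ it is a polynomial in $k$ of degree at most $\beta$. Newton's formula at the nodes $K+1,\dots,K+\beta+1$ then gives, for all $1\le k\le n$ and $x\ne0$,
$$|\mathrm{res}_k^v(x)|\le\sum_{i\le\beta}(2n)^iE_K\le\delta/2.\tag{13}$$

By (12), we can choose the constant in the hypothesis $K\ge C\log n$ so large that $n^{\beta+1}\delta\le1$.

### 5.3 The likelihood ratio

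Write $h(x)=h_{n-|x|}(x)$ and $f(x)=f_{n-|x|}(x)$. For $0<|x|<n$ and $k=n-|x|$, estimate (13) and $\delta\le1$ give
$$g(x)-Pg(x)=\rho^k\big(\mathrm{res}_k^h(x)+\delta+\delta\,\mathrm{res}_k^f(x)\big)\in[0,\,2\delta\rho^k].$$
The functions $g$ and $h$ agree at $0$ and on level $n$. Optional stopping at $\tau_0\wedge\tau_n$ therefore yields
$$h\le g\le h+2\delta f.\tag{14}$$
In particular, $g>0$ away from $0$, and $Q$ is a Markov kernel.

Proposition 7 gives
$$f(x)\le Cn^\beta\rho^{\,n-|x|}.\tag{15}$$
Combining (11), (12), (14) and (15), and increasing the constant in $K\ge C\log n$ if necessary, we get
$$p_n\le\bar g\le(1+Cn\delta)\,p_n\le(1+e^{-cK})\,p_n .$$

Along any overflow path the factors of $g$ telescope, so the $Q$-probability of the path is its $P$-probability divided by $\bar g$. Consequently
$$\hat p_n=\bar g\,1_{\{\tau_n<\tau_0\}},\qquad \mathbb Q(\tau_n<\tau_0)=p_n/\bar g,$$
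where $\mathbb Q$ is the law of the simulated chain. For the same reason, the conditional laws given overflow under $\mathbb P_0$ and $\mathbb Q$ coincide. Finally, $\operatorname{Var}\hat p_n=p_n(\bar g-p_n)$. This proves parts 1 and 3.

### 5.4 Running time

Each row of $Q$ has $O(1)$ nonzero entries, and each entry costs $O(1)$ operations. Computing $\bar g$ costs $O(\log n)$, which is absorbed in the set-up.

Let $\tau=\tau_0\wedge\tau_n$. For $t\ge1$, telescoping gives $\mathbb Q(\tau>t)=\mathbb E_0[g(X_t);\tau>t]/\bar g$. By (1) and (14),
$$E^{\mathbb Q}\tau\le1+\frac1{\pi(0)p_n}\sum_{0<|x|<n}\pi(x)\big(h(x)+2\delta f(x)\big).$$
By (11) and (15),
$$\delta\sum_{0<|x|<n}\pi(x)f(x)\le C\delta n^{2\beta}\rho^n\le C\delta n^{\beta+1}p_n\le Cp_n.$$

For the other term, reversing paths gives
$$\pi(x)\,\mathbb P_x(\tau_n=t<\tau_0)\le\sum_{|y|=n}\pi(y)\,\mathbb P_y^*(X_t=x,\ \tau_0>t).$$
Summing over $x$ and $t$,
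$$\sum_{0<|x|<n}\pi(x)h(x)\le\sum_{|y|=n}\pi(y)\,\mathbb E_y^*\tau_0 .$$
Fix $s\in(1,s_*)$. Lemma 4(a) for the reversed network gives $\mathbb P_y^*(\tau_0>t)\le\min(1,Cs^{|y|}\kappa^t)$. Hence $\mathbb E_y^*\tau_0\le Cn$ when $|y|=n$. By (11), the last sum is at most $Cnp_n$.

Thus $E^{\mathbb Q}\tau\le Cn$, which completes the proof of Theorem 1. ∎

**Remark.** The schemes of [1, Section 3.3] only reweight the original transitions, and give each of them positive probability. Vanishing relative error also holds within that class. Put $G=g+e^{-cK}\bar g$ and $Q'(x,y)=P(x,y)G(y)/PG(x)$. We have $PG\le G$ for $0<|x|<n$, and $G\ge1$ on level $n$. So the likelihood ratio of an overflow path is at most $PG(0)=(1+e^{-cK})\bar g$, and the relative variance is at most $3e^{-cK}$. The running-time bound is claimed only for $Q$.

## 6. Proof of Theorem 3

We start from the time-reversal representation used by Blanchet [6]. Write $\pi_n^V=\pi(|y|_V=n)$. We also use the known estimate
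$$p_n^V\asymp\pi_n^V\asymp n^{\beta_V-1}\rho_V^n,\tag{16}$$
which is proved in [6] and restated in [5, Propositions 1 and 2 of the arXiv version].

For $|y|_V\ge1$, let
$$\sigma=\inf\{t\ge1:|X_t|_V\ge|X_0|_V\},\qquad a_t(y)=\mathbb P_y^*(\sigma=t<\tau_0).$$
Reversing overflow paths gives
$$\pi(0)\,p_n^V=\sum_{|y|_V=n}\pi(y)\Big(1-\sum_{t\ge1}a_t(y)\Big).\tag{17}$$

We need two properties of $a_t$. First, $a_t(y)$ depends only on $y\wedge(t+1)$, because a queue longer than $t$ cannot empty in $t$ steps.

Second, fix $s\in(1,s_*)$. On $\{\sigma=t\}$ we have $|X_t|\ge|y|_V$. So (2) and Lemma 4(a), applied to the reversed network, give
$$a_t(y)\le C\kappa^ts^{|y|-|y|_V}.\tag{18}$$

**Part 1.** Put $a_0=1$, and define
$$B_t(z)=\prod_{j\in V}(1-\rho_jz)\sum_{|y|_V\ge1}\pi(y)\,a_t(y)\,z^{|y|_V}.$$
Group the states according to $y\wedge(t+1)$ and sum the resulting geometric series. This shows that $B_t$ is a polynomial of degree at most $d(t+1)$.

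With $\kappa$ as in (18), choose $0<z_1<1/\rho_V<z_2$ such that $(z_2/z_1)^d\kappa<1$. Since $s\rho_j<1$ for all $j$, estimate (18) gives $|B_t|\le C\kappa^t$ on $|z|=z_1$. The maximum principle for $B_t(z)/z^{d(t+1)}$ outside this circle gives
$$|B_t(z)|\le C(z_2/z_1)^{d(t+1)}\kappa^t\qquad(|z|\le z_2).$$
Hence $B_0-\sum_{t\ge1}B_t$ is analytic on $|z|<z_2$. By (17), for $|z|<1/\rho_V$ it equals
$$\pi(0)\prod_{j\in V}(1-\rho_jz)\sum_{n\ge1}p_n^Vz^n .$$
So the generating function of $p_n^V$ continues to a disc of radius larger than $1/\rho_V$, where its only possible pole is $1/\rho_V$, of order at most $\beta_V$. Cauchy's estimate gives the expansion, and (16) gives the exact degree.

**Part 2.** Let $Y$ have law $\pi(\,\cdot\mid|y|_V=n)$. Its coordinates outside $V$ are independent geometric variables whose laws do not depend on $n$. So (18) gives $Ea_t(Y)\le C\kappa^t$ uniformly in $n$.

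*Set-up.* Compute $A=\sum_{t=1}^KEa_t(Y)$ exactly, as follows. The function $\sum_{t=1}^Ka_t$ depends only on $y\wedge(K+1)$. It can be tabulated in $O(K^{d+2})$ operations by backward recursion over the remaining time, the queue lengths up to $2K+1$, and the displacement of $|X|_V$.

The variable $Y\wedge(K+1)$ takes $O(K^d)$ values. Each of its probabilities, multiplied by $\pi_n^V$, is an explicit product of powers times one Taylor coefficient of $\prod_{j\in J}(1-\rho_jz)^{-1}$. Here $J\subseteq V$ is the set of truncated coordinates in $V$. Each such coefficient, and $\pi_n^V$ itself, costs $O(\log n)$ by repeated squaring of a companion matrix. This gives the stated set-up cost.

*Sampling $Y$.* Draw the coordinates outside $V$ directly. For $j\in V$ with $\rho_j<\rho_V$, propose independent geometric variables with ratios $\rho_j/\rho_V$, and let $m$ be their sum. Reject if $m>n$. Otherwise accept with probability
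$$\binom{n-m+\beta_V-1}{\beta_V-1}\Big/\binom{n+\beta_V-1}{\beta_V-1}.$$
Then choose the remaining $\beta_V$ coordinates uniformly among nonnegative integer vectors with sum $n-m$. A proposal with $m=0$ is always accepted, so the expected cost is $O(1)$.

*The estimator.* We remove the truncation bias with a random horizon, as in Rhee and Glynn [15]. Draw an independent integer $N$ with $\Pr(N\ge t)=\min(1,K^2/t^2)$ for $t\ge1$. Then $EN\le2K$. Run the reversed chain from $Y$ until time $\min(\sigma,\tau_0,N)$, and return
$$\frac{\pi_n^V}{\pi(0)}\Big(1-A-\frac{\sigma^2}{K^2}\,1_{\{K<\sigma\le N,\ \sigma<\tau_0\}}\Big).$$
By (17), this estimator is unbiased. Its expected cost is $O(K)$. By (16), its variance is at most
$$\Big(\frac{\pi_n^V}{\pi(0)}\Big)^2\sum_{t>K}\frac{t^2}{K^2}\,Ea_t(Y)\le C\kappa^K(p_n^V)^2 .\qquad∎$$
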